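\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\overline{H}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[The flow rule of the Peierls-Nabarro model]{Orowan's law with a Labusch threshold\\ for the homogenized Peierls-Nabarro model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the plastic flow rule obtained by homogenizing the Peierls-Nabarro model in a slip plane with weak obstacles. The obstacles have strength $\delta$ and mean zero, and are drawn at random in a large period cell. For low densities of dislocations of any orientation, the effective Hamiltonian vanishes below a yield stress of exact order $\delta^{4/3}|\log\delta|^{-1/3}$. Above it, the effective Hamiltonian obeys Orowan's law up to a friction stress of at most the same order. This establishes, for typical obstacles, the threshold predicted by Monneau and Patrizi, and derives Labusch's law with its logarithmic correction from the phase field model.
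\end{abstract}

\maketitle

\section{Introduction}

A metal flows plastically only when the stress exceeds a threshold. Foreign atoms raise this threshold because they obstruct the motion of dislocations. A classical aim of the theory of dislocations is to predict the threshold, and the rate of flow above it, from the microscopic description of the crystal.

In \cite{MP}, Monneau and Patrizi homogenized the Peierls-Nabarro model in a slip plane with periodic obstacles. They obtained a macroscopic flow rule, defined implicitly by a cell problem. Without obstacles, they identified it in \cite{MP2} as Orowan's law at low stress and low density. For obstacles of mean zero they predicted a threshold \cite[Section 2.2]{MP}, but did not prove it.

Our goal is to {\it compute the flow rule in the presence of obstacles}, in the physical dimension and for typical weak obstacles. We prove that the threshold exists and find its order of magnitude, which is much smaller than the strength of the obstacles. We also show that Orowan's law takes over above it.

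\subsection{Setting of the problem}

At the microscopic scale the slip $u$ solves
\begin{equation}\label{PN}
\mathcal N_L[u]:=\I[u]-W'(u)+\delta\sigma(x)+L-\p_tu=0\quad\text{in }\R^+\times\R^2 .
\end{equation}
Here $L$ is the applied stress, $\delta\sigma$ is the stress of the obstacles, and
$$\I[u](x)=\frac12\int_{\R^2}\big(u(x+z)+u(x-z)-2u(x)\big)\mu_0(z)\,dz,\qquad \mu_0(z)=\frac{g(z/|z|)}{|z|^{3}}.$$
We assume:
\begin{itemize}
\item[(H1)] $g\in C^\infty({\bf S}^1)$ is positive and even.
\item[(H2)] $W\in C^\infty(\R)$ is $1$-periodic, $W=0$ on $\Z$, $W>0$ elsewhere, and $W''(0)>0$.
\item[(H3)] $\sigma(x)=\sum_{k\in\Z^2}\omega_k\chi(x-k)$, where $0\le\chi\in C_c^\infty(\R^2)$ and $\chi\not\equiv0$. The $\omega_k$ are periodic in $k$, with an integer period $\Lambda$ in each variable. In one period cell they are independent and identically distributed, with $|\omega_k|\le1$, mean zero and positive variance.
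\end{itemize}

For each realization of $\sigma$, Theorems 1.1 and 1.2 of \cite{MP} apply after a dilation of the period. The solution of \eqref{PN} with $u(0,x)=p\cdot x$ satisfies $u(t,x)/t\to\HH(p,L)$ as $t\to\infty$. The {\em effective Hamiltonian} $\HH$ is continuous, and non-decreasing in $L$. Moreover, for $L=0$ and initial data $u_0(\ep x)/\ep$ with $u_0\in W^{2,\infty}$, the functions $\ep u(t/\ep,x/\ep)$ converge to the unique viscosity solution of
\begin{equation}\label{hom}
\p_tu^0=\HH(\nabla u^0,\I[u^0]),\qquad u^0(0,\cdot)=u_0 .
\end{equation}

For $e\in{\bf S}^1$, a straight dislocation with normal $e$ is an increasing function $\phi=\phi_e$, with limits $0$ and $1$, such that $\I[\phi(x\cdot e)]=W'(\phi(x\cdot e))$. It exists by \cite[Theorems 1.2 and 1.6]{CS}, and
\begin{equation}\label{layer}
c(1+r^2)^{-1}\le\phi'(r)\le C(1+r^2)^{-1}.
\end{equation}
Its derivatives are bounded, and the $\phi_e$ are dilations of one profile by a factor that is smooth in $e$. We set
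$$c_0(e)=\Big(\int_\R(\phi_e')^2\Big)^{-1},\qquad \tau=\delta^{4/3}|\log\delta|^{-1/3}.$$

\subsection{Main results}

\begin{thm}[Flow rule]\label{main}
Assume (H1)-(H3). There exist $c,C,\delta_0>0$, depending only on $g$, $W$, $\chi$ and the law of $\omega_0$, with the following property. Let $0<\delta\le\delta_0$ and
$$\delta^{-1}\le\Lambda\le\exp(\delta^{-1/100}).$$
Then, with probability at least $1-\exp(-\delta^{-1/100})$, for all $p\in\R^2$ with $0<|p|\le\delta^{3/2}$:
\begin{itemize}
\item[(i)] $\HH(p,L)=0$ if $|L|\le c\tau$;
\item[(ii)] $\big|\HH(p,L)-c_0(p/|p|)\,|p|\,L\big|\le C|p|\tau$ if $|L|\le\delta$.
\end{itemize}
\end{thm}

Since $\tau\ll\delta$ and $\HH$ is continuous and monotone in $L$, we get at once:

\begin{cor}[Labusch's law]\label{labusch}
On the same event and for the same $p$, the zero set of $\HH(p,\cdot)$ is an interval $[-L_-(p),L_+(p)]$, and
$$c\,\delta^{4/3}|\log\delta|^{-1/3}\le L_\pm(p)\le C\,\delta^{4/3}|\log\delta|^{-1/3}.$$
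\end{cor}

By Hoeffding's inequality, the mean of $\delta\sigma$ over a period is $o(\tau)$, except with probability $o(\exp(-\delta^{-1/100}))$. Hence the results also hold when $\sigma$ is normalized to have mean exactly zero, as in the prediction of \cite{MP}. We do not identify the limit of $L_\pm/\tau$, and we do not treat $\Lambda=\infty$. The exponents $3/2$ and $1/100$ are not optimized.

\subsection{Brief review of the literature}

Homogenization of dislocation dynamics with periodicity in the unknown goes back to \cite{IMR,MP}. Without obstacles, the motion of dislocations was derived from the Peierls-Nabarro model in \cite{GM,PV}, and Orowan's law in \cite{MP2,PS}.

The exponent $4/3$ is due to Labusch \cite{La}. It is a case of the collective pinning theory of Larkin and Ovchinnikov \cite{LO}, and it underlies current models of solute strengthening \cite{LC}. These arguments are heuristic. In the physics literature, \cite{FLRT} bounds the threshold of a string in a Gaussian potential from above, by counting equilibria.

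The rigorous results on random obstacles concern sharp interfaces. Pinning was proved in \cite{DDS} by Lipschitz percolation \cite{DDGHS}, in \cite{DST} for fractional elasticity, and in \cite{DJS} for media of mean zero. Motion at large force was studied in \cite{CDL,DS,BT}, and homogenization above the threshold in \cite{FI}. The closest quantitative result is that of Courte, Dondl and Ortiz \cite{CDO}. For motion by curvature through sparse strong obstacles, they prove that the threshold scales like the square root of their density. In our regime no single obstacle can hold a dislocation, and the threshold comes from fluctuations alone. We know of no published proof of Labusch's scaling for the Peierls-Nabarro model.

We take from \cite{DDS,DDGHS} the gluing of local barriers along a percolation cluster. Our count of discretized curves is in the spirit of \cite{CDL,DS}. The splitting of the linearized operator is inspired by Nummelin's splitting of Markov chains \cite{Nu}.

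\subsection{Organization of the paper}

Section \ref{s2} interprets the results. Section \ref{s3} describes the strategy and states three propositions, from which Theorem \ref{main} is deduced in Section \ref{s4}. The first proposition reduces \eqref{PN} to an equation for the dislocation line, and is proved in Section \ref{s5}. Section \ref{s6} collects estimates for that equation. Moving and pinned dislocations are built in Sections \ref{s7} and \ref{s8}. Two linear lemmas are proved in the Appendix.

\subsection{Notations}

Throughout, $\delta$ is small and
$$\Gamma=|\log\delta|,\qquad n=\lceil\delta^{-1/100}\rceil,\qquad \jb{x}=(1+|x|^2)^{1/2}.$$
The constants $c,C$, and those in $O(\cdot)$ and $\asymp$, depend only on the data listed in Theorem \ref{main}. For $0<\alpha<1$, we let $[y]_\alpha$ be the supremum of $|y(s)-y(s')|/|s-s'|^\alpha$ over $0<|s-s'|\le1$, and $\|y\|_{C^\alpha}=\|y\|_\infty+[y]_\alpha$. We denote the sub-Gaussian norm of a random variable by $\|\cdot\|_{\psi_2}$. We fix even functions $\varrho,\zeta_0\in C_c^\infty(-2,2)$ with $\varrho\ge0$, $\int\varrho=1$, $0\le\zeta_0\le1$, and $\zeta_0=1$ on $[-1,1]$.

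\section{Mechanical interpretation of the results}\label{s2}

In \eqref{hom}, $|\nabla u^0|$ is the density of dislocations and $\I[u^0]$ is the resolved shear stress. Part (i) of Theorem \ref{main} gives the homogenized crystal an elastic domain: if $u_0\in C^2_b$, $|\nabla u_0|\le\delta^{3/2}$ and $|\I[u_0]|\le c\tau$, then $u^0\equiv u_0$. Part (ii) says that for $\tau\ll|L|\le\delta$ the plastic strain rate is asymptotic to $c_0|p|L$. Thus the dislocations keep the mobility they have in the perfect crystal, although the obstacles may be locally much stronger than the load.

The scale $\tau$ has the following heuristic explanation. At wavelength $\ell$, a dislocation is a string with line tension of order $\log\ell$. Bending it by one core width takes a stress $\ell^{-2}\log\ell$. The obstacles met along this length exert a mean stress of order $\delta\ell^{-1/2}$. The two balance at the Larkin length $\ell\asymp(\Gamma/\delta)^{2/3}$, where both are of order $\tau$.

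This argument does not show pinning, because the force of the obstacles has no preferred sign. It does not show motion either, because a long line can choose among exponentially many shapes.

\section{Strategies of the main proofs}\label{s3}

\subsection{From the phase field to the dislocation line}

Fix a $\delta$-dense set $E\subset{\bf S}^1$ with at most $7/\delta$ elements. For $e\in E$ we use the coordinates
$$r=x\cdot e,\qquad s=a_1\,x\cdot e+a_2\,x\cdot e^\perp,\qquad a_1^2+a_2^2=\tfrac14,\quad a_2>0 .$$
We keep the names $\mu_0,\chi,\sigma$ in these coordinates, with the Jacobian included in $\mu_0$. We choose $a_1/a_2$ so that
\begin{equation}\label{moment}
\int_\R z_2\,\mu_0(z_1,z_2)\,dz_2=0\quad\text{for all }z_1\ne0 .
\end{equation}
This is possible because a shear shifts the integral for $z_1=1$ by a multiple of $\int\mu_0(1,z_2)dz_2>0$. The other values of $z_1$ follow by symmetry and homogeneity. All constants below are uniform in $e$.

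Let $(r_k,s_k)$ be the coordinates of $k\in\Z^2$. The {\em row} $i$ is the set of $k$ with $\lfloor s_k\rfloor=i$. It fills a strip of width $2$, so each interval of a fixed large length contains $r_k$ for at least one and at most $C$ of its points.

We describe a dislocation by a curve $r=-y(t,s)$. We call $y$ {\em admissible} if it is the sum of an affine function and a bounded function and, with norms taken in $s$ and uniformly in $t$,
\begin{equation}\label{adm}
\begin{gathered}
\|y_s\|_\infty\le\delta^{11/20},\qquad \|y_{ss}\|_{C^2}+\|y_t\|_{C^2}\le\delta^{9/10},\\
\|y_{ts}\|_{C^1}+\|y_{tt}\|_\infty\le\delta^{29/20}.
\end{gathered}
\end{equation}
We write $\sigma_y(r,s)=\sigma(r-y(s),s)$.

\begin{prop}[Reduction to the line]\label{reduction}
There exist $\ep_0>0$, a bounded function $\beta(r)\ge0$, a function $P(r,s)\ge0$ and an even probability density $J(s)$, independent of $\delta$ and $\sigma$, with
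\begin{equation}\label{PJ}
|\p_s^jP|\le C_j\jb{(r,s)}^{-3},\quad \int P\,ds=\phi'(r),\quad J\asymp\jb{s}^{-3},\quad |J'|\le C\jb{s}^{-3},
\end{equation}
such that the following holds. Set
$$\mathcal Pf(s)=\iint P(r,s'-s)f(r,s')\,dr\,ds',\qquad \mathcal Ay=\ep_0(J*\tilde y-\tilde y),\quad \tilde y=y-y_{ss},$$
$$\mathcal E_L[y]=\mathcal Ay+\delta\,\mathcal P\sigma_y+L-y_t/c_0 .$$
For every admissible $y$ and $|L|\le2\delta$ there is a function $u$, of class $C^1$ in $t$ and independent of $t$ if $y$ is, such that $\|u(t,\cdot)\|_{C^2}\le C$ and
$$|u-\phi(r+y)|\le\delta^{4/5},\qquad \mathcal N_L[u]=\beta(r+y)\,\mathcal E_L[y]+O(\delta^{7/5}).$$
\end{prop}

This statement is deterministic, and its error is $o(\tau)$. The tail $\jb{s}^{-3}$ of $J$ produces the logarithm in the line tension.

\subsection{Strategy for the construction of moving dislocations}

We pull the line with a very soft spring. A chaining argument bounds the force of the obstacles, simultaneously for all curves, by the power $2/3$ of the roughness of the curve. The equation bounds the roughness linearly by the force. Hence both are bounded in Larkin units, and so is the tension of the spring.

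\begin{prop}[Moving dislocations]\label{moving}
With probability at least $1-e^{-2n}$, for all $e\in E$, $\theta\in\R$, $|\kappa|\le\delta^{9/10}$ and $|L|\le2\delta$, there is an admissible $y$ with
$$|y-\theta-\kappa s-c_0Lt|\le Cn^2,\qquad |\mathcal E_L[y]|\le C\tau .$$
\end{prop}

\subsection{Strategy for the construction of pinned dislocations}

In Larkin units, $\mathcal A$ is close to $\p_s^2$. For the local equation, the slope of a solution is a martingale in $s$, up to the drift caused by the load. A supersolution may also lower its slope at any point. By repeatedly choosing the better of two continuations, we give the slope a positive drift, which compensates a load of order $\tau$. This yields V-shaped barriers. We glue them by percolation and then correct them for the non-local operator.

\begin{prop}[Pinned dislocations]\label{pinned}
There is $c_*>0$ such that, with probability at least $1-e^{-2n}$, for all $e\in E$, $\theta\in\R$ and $|\kappa|\le\delta^{9/10}$, there is a time-independent admissible $y$ with
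$$|y-\theta-\kappa s|\le Cn^2,\qquad \mathcal E_{2c_*\tau}[y]\le0 .$$
\end{prop}

\section{The proof of the flow rule}\label{s4}

We prove Theorem \ref{main}, assuming the three propositions. Given $p$, choose $e\in E$ within distance $\delta$ of $p/|p|$. Then $p\cdot x=\rho(r+\kappa s)$, with $|\kappa|\le C\delta$ and $\rho=|p|(1+O(\delta))$.

\step{Step 1: Superposition of dislocations.}
Let $|V|\le C\delta$ and $|L|\le2\delta$. For each $j\in\Z$, let $y_j$ be admissible with
$$|y_j-(\kappa s+Vt-j/\rho)|\le Cn^2,$$
and let $u_j$ be given by Proposition \ref{reduction}. Take $0\le\zeta\in C_c^\infty(-3/4,3/4)$ whose integer translates sum to $1$, and set
$$\zeta_j=\zeta(p\cdot x+\rho Vt-j),\qquad U=\sum_j\zeta_j\,(u_j+j).$$
Then $U-p\cdot x-\rho Vt$ is bounded. We claim that
\begin{equation}\label{glue}
\mathcal N_L[U]=\sum_j\zeta_j\,\mathcal N_L[u_j]+O(\delta^{7/5}).
\end{equation}

Where $\zeta_j\zeta_{j+1}\ne0$, we have $r+y_j\ge1/(5\rho)$ and $r+y_{j+1}\le-1/(5\rho)$. There, by \eqref{layer}, $u_j+j$ and $u_{j+1}+j+1$ differ by $O(\delta^{4/5})$. Taylor's formula gives $W'(U)=\sum\zeta_jW'(u_j)+O(\delta^{8/5})$. Also $\p_tU=\sum\zeta_j\p_tu_j+O(\rho)$. Finally,
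$$\I[U]-\sum_j\zeta_j\I[u_j]=\frac12\int\big(\Theta(z)+\Theta(-z)\big)\mu_0(z)\,dz,$$
$$\Theta(z)=\sum_j\big(\zeta_j(x+z)-\zeta_j(x)\big)\big(u_j(x+z)+j\big).$$
Since $\sum\zeta_j=1$, we may subtract a constant from $j$ in the last factor. Thus $\Theta(z)+\Theta(-z)$ is $O(\rho|z|^2)$ for $|z|\le1$, and $O(\rho|z|)$ for $1\le|z|\le1/\rho$. It is $O(1)$ for larger $z$, because $\Theta(z)=p\cdot z+O(1)$. The integral is therefore $O(\rho|\log\rho|)$, and \eqref{glue} follows.

Compare the solution of \eqref{PN} starting from $p\cdot x$ with $U$ plus a suitable integer. The comparison principle gives, for any $L'$,
\begin{equation}\label{comp}
\mathcal N_{L'}[U]\le0\ \Rightarrow\ \HH(p,L')\le\rho V,\qquad \mathcal N_{L'}[U]\ge0\ \Rightarrow\ \HH(p,L')\ge\rho V .
\end{equation}

\step{Step 2: Proof of (ii).}
For $|L|\le2\delta$, take $V=c_0(e)L$ and the curves of Proposition \ref{moving} with $\theta=-j/\rho$. Then $|\mathcal N_L[U]|\le C\tau$, and \eqref{comp} gives
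$$\HH(p,L-C\tau)\le\rho\,c_0(e)L\le\HH(p,L+C\tau).$$
Applying this with $L\pm C\tau$ in place of $L$, we get $|\HH(p,L)-\rho c_0(e)L|\le C\rho\tau$ for $|L|\le\delta$. Since $\rho c_0(e)=|p|c_0(p/|p|)(1+O(\delta))$ and $\delta^2\ll\tau$, this is (ii).

\step{Step 3: Proof of (i).}
Take $V=0$ and the curves of Proposition \ref{pinned}. Since $\beta\ge0$, we have $\mathcal N_{2c_*\tau}[U]\le C\delta^{7/5}\le c_*\tau$. Hence $\HH(p,c_*\tau)\le0$.

The change $u\mapsto-u$ replaces $(p,L,W,\omega)$ by $(-p,-L,W(-\,\cdot),-\omega)$ and preserves the assumptions. So, outside another event of probability $e^{-2n}$, also $\HH(p,-c\tau)\ge0$. Monotonicity in $L$ gives (i). The exceptional events have total probability at most $3e^{-2n}\le e^{-n}$. \qed

\section{Reduction to an equation for the line}\label{s5}

This section proves Proposition \ref{reduction}. The linearized operator $\LL=\I-W''(\phi(r))$ annihilates $\phi'$. We make it invertible by removing a small part of its kernel.

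Choose $0\le\beta\in C_c^\infty(\R)$ with $\int\beta\phi'=1$, and positive on a compact interval outside which $W''(\phi)\ge W''(0)/2$. Set
$$\Pi w(r,s)=\ep_0\beta(r)\iint\beta(r')\varrho(s-s')w(r',s')\,dr'ds',\qquad \LL_0=\LL-\Pi .$$
The next lemma is proved in the Appendix.

\begin{lem}[Green operator]\label{green}
If $\ep_0$ is small enough, $-\LL_0$ has an inverse $G$ that is positive, symmetric, bounded on each $C^j_b(\R^2)$, and commutes with translations in $s$. The function $P=\ep_0G[\beta(r)\varrho(s)]$ satisfies $P\asymp\jb{(r,s)}^{-3}$ and $|\p_s^jP|\le C_j\jb{(r,s)}^{-3}$.
\end{lem}

Since $-\LL_0\phi'=\ep_0\beta$, we have $\int P\,ds=\ep_0G\beta=\phi'$. Put $J(s)=\int\beta(r)P(r,s)\,dr$. This is a probability density, it is even because $G$ is symmetric, and \eqref{PJ} holds. Symmetry also gives $\Pi Gf=\beta\,\mathcal Pf$, so that
\begin{equation}\label{LG}
\LL Gf+f=\beta\,\mathcal Pf .
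\end{equation}

\step{Step 1: The linear terms.}
Let $\Delta=y(s+z_2)-y(s)$ and $\mathcal K(r,z_2)=\int\phi(r+z_1)\mu_0(z)\,dz_1$. Differentiating either $\phi$ or $\mu_0$, we find
\begin{equation}\label{Kb}
|\p_r^j\mathcal K|\le C_j\,z_2^{-2}\jb{z_2}^{-j}.
\end{equation}
By \eqref{moment}, the principal value of $\int\phi'(r+z_1)z_2\mu_0(z)dz$ is zero. Hence
$$\mathcal My:=\mathrm{p.v.}\!\int\phi'(r+z_1)\Delta\,\mu_0(z)\,dz=\int\p_r\mathcal K\,(\Delta-y_sz_2)\,dz_2 .$$
Define $f_y=\mathcal My+\ep_0\beta(\tilde y-\varrho*y)$. We claim that
\begin{equation}\label{lin}
\LL Gf_y+\mathcal My=\beta\,\mathcal Ay .
\end{equation}
For affine $y$ all terms vanish. For bounded $y$ we have $\mathcal My=\LL(\phi'y)$, so $f_y=\LL_0(\phi'y)+\ep_0\beta\tilde y$. Then
$$\Pi Gf_y=-\Pi(\phi'y)+\ep_0\beta\,\mathcal P(\beta\tilde y)=\ep_0\beta(J*\tilde y-\varrho*y).$$
Since $\LL Gf_y=\Pi Gf_y-f_y$, this proves \eqref{lin}.

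From \eqref{adm} we have
\begin{equation}\label{Db}
|\Delta-y_sz_2|\le C\min(\delta^{9/10}z_2^2,|z_2|),
\end{equation}
and the same bound holds for two derivatives in $s$. With \eqref{Kb}, this gives $\|f_y\|_{C^2}\le C\Gamma\delta^{9/10}$. Similarly $\|\p_tf_y\|_\infty\le C\|y_{ts}\|_{C^1}$.

\step{Step 2: The quadratic term.}
Set $Q(r)=\frac12\int z_2^2\,\p_r^2\mathcal K\,dz_2$, which is bounded with all its derivatives. Expand $\mathcal K(r+\Delta,z_2)$ to second order in $\Delta$. By \eqref{Kb}, the cubic remainder contributes $O(\|y_s\|_\infty^3)$. By \eqref{Db}, replacing $\Delta^2$ with $y_s^2z_2^2$ costs $O(\Gamma\delta^{9/10}\|y_s\|_\infty)$. Thus
\begin{equation}\label{quad}
\mathrm{p.v.}\!\int\big(\phi(r+z_1+\Delta)-\phi(r+z_1)\big)\mu_0\,dz=\mathcal My+y_s^2Q+O(\Gamma\delta^{29/20}).
\end{equation}
The function $z_1\mapsto\int\phi'(r)\phi''(r+z_1)dr$ is odd and $z_2^2\mu_0$ is even, so $\int\phi'Q=0$. Using \eqref{PJ} and \eqref{adm}, we deduce
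\begin{equation}\label{proj}
\mathcal P(y_s^2Q)=O(\Gamma\delta^{29/20}),\qquad \mathcal P(\phi'y_t)=y_t/c_0+O(\delta^{29/20}),\qquad \mathcal P1=1.
\end{equation}

\step{Step 3: Conclusion.}
Define
$$f=\delta\sigma_y+L-\phi'y_t+y_s^2Q,\qquad w=G(f+f_y),\qquad u=\phi(r+y)+w(t,r+y,s).$$
Then $\|w\|_{C^2}\le C\Gamma\delta^{9/10}$ and $\|\p_tw\|_\infty\le C\delta^{29/20}$, which gives the stated bounds on $u$.

We evaluate $\mathcal N_L[u]$ at the point $(r-y,s)$. There $\I[u]$ is the sum of $W'(\phi(r))$, the integral \eqref{quad}, $\I[w](r,s)$, and
$$\mathrm{p.v.}\!\int\big(w(r+z_1+\Delta,s+z_2)-w(r+z_1,s+z_2)\big)\mu_0\,dz .$$
For $|z|\le1$, the last bracket is $w_ry_sz_2+O(\|w\|_{C^2}\delta^{11/20}|z|^2)$. For $|z|\ge1$, it is at most $C\|w\|_{C^1}\min(1,\delta^{11/20}|z|)$. So the last integral is $O(\Gamma^2\delta^{29/20})$. Moreover
$$W'(u)=W'(\phi)+W''(\phi)w+O(w^2),\qquad \p_tu=\phi'y_t+O(\delta^{29/20}).$$
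Adding up and using \eqref{LG} and \eqref{lin},
$$\mathcal N_L[u]=\LL w+\mathcal My+f+O(\delta^{7/5})=\beta\,(\mathcal Ay+\mathcal Pf)+O(\delta^{7/5}).$$
We conclude by \eqref{proj}. \qed

\section{Results about the line equation}\label{s6}

\subsection{Rescaling}

Let $\gamma(R)=\frac{\ep_0}2\int_{|s|\le R}s^2J$, so that $\gamma(R)\asymp\log R$ for $R\ge2$. Set
$$\ell=\lceil(\Gamma/\delta)^{2/3}\rceil,\qquad \tau_0=\gamma(\ell)/\ell^2\asymp\tau,\qquad \vartheta=\delta/(\tau_0\sqrt\ell)\asymp1 .$$
{\em From now on $s$ and $t$ denote the rescaled variables $s/\ell$ and $c_0\tau_0t$.} The coordinates $s_k$ of the lattice points are not rescaled. With $A=\mathcal A/\tau_0$ and $\G[y]=\vartheta\sqrt\ell\,\mathcal P\sigma_y$, we have
$$\mathcal E_L[y]/\tau_0=Ay+\G[y]+L/\tau_0-y_t .$$
By \eqref{PJ}, for every continuous $y$,
\begin{equation}\label{Gb}
|\p_s^j\G[y]|\le C_j\ell^{j+1/2},\qquad |\p_s^j\p_t\G[y]|\le C_j\ell^{j+1/2}\|y_t\|_\infty ,
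\end{equation}
the second bound when $y$ is $C^1$ in $t$. Also, $\G$ is continuous for locally uniform convergence.

\subsection{Linear estimates}

For a measure $f$ on $\R$, a function $y$ and an integer $N\ge1$, put$$|f|_s=\sup_{s\le a<b\le s+1}|f((a,b])|,\qquad d_s(y)=\inf_{\deg\pi\le2}\|y-\pi\|_{C^{3/4}([s,s+3])},$$
$$\|f\|_{(N)}=\sup_{s\in\R}\frac1N\sum_{i=0}^{N-1}|f|_{s+i},\qquad d_{(N)}(y)=\sup_{s\in\R}\frac1N\sum_{i=0}^{N-1}d_{s+i}(y).$$
The infimum is over polynomials $\pi$. For functions of $(t,s)$, all norms are taken in $s$ and include a supremum over $t\in\R$.

Let $m=n^{-2}$. For $M\ge m$, let $\RR_Mf=\int_0^\infty e^{t'(A-M)}f(t-t')dt'$. It solves $Y_t-AY+MY=f$ on $\R^2$. The next lemma is proved in the Appendix.

\begin{lem}[Resolvent estimates]\label{resolvent}
The operator $\RR_M$ is a convolution with an integrable kernel, and the following hold.
\begin{itemize}
\item[(a)] $m\|\RR_mf\|_{C^{3/4}}+d_{(n)}(\RR_mf)\le C\|f\|_{(n)}$.
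\item[(b)] If $M\ge1$, then $\|\RR_Mf\|_{C^{7/8}}\le CM^{-1/20}\|f\|_{(1)}$.
\item[(c)] If $M\ge1$ and $Y=Y(s)\in C_b^\infty$, then $\|\RR_M(A-\p_s^2)Y\|_{C^{3/4}}\le C\Gamma^{-1}\|Y'\|_\infty$.
\item[(d)] If $|\p_s^jf|\le B\ell^j$ for $j\le5$, then $Y=\RR_Mf$ satisfies $|\p_s^jY_{ss}|+|\p_s^jY_t|\le C\Gamma^2B\ell^j$ for $j\le2$.
\end{itemize}
\end{lem}

\begin{lem}[Admissibility]\label{admlem}
Let $y=\theta+\kappa\ell s+Vt+Y$, with $|\kappa|\le\delta^{9/10}$, $|V|\le C\sqrt\ell$ and $Y=\RR_Mf$. Assume that $\|Y\|_{C^{3/4}}\le Cn^2$, and that $f$ satisfies the bounds \eqref{Gb} in place of $\G[y]$. Then $y$, written in the original variables, is admissible.
\end{lem}

\begin{proof}
Apply (d) to $f$ and then to $\p_tf$. In the original variables this gives
$$\|y_{ss}\|_{C^2}+\|y_t\|_{C^2}\le C\Gamma^2\delta,\qquad |y_{tss}|+|y_{tt}|\le C\Gamma^4\delta^2 .$$
By interpolation, $|y_{ts}|\le C\Gamma^3\delta^{3/2}$. Comparing $y_s$ with a difference quotient of step $h=\delta^{-0.34}\le\ell$, we obtain
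$$|y_s|\le|\kappa|+Cn^2\ell^{-3/4}h^{-1/4}+h\delta^{9/10}\le C\delta^{0.56}.\qedhere$$
\end{proof}

\subsection{The force of the obstacles}

Let $\varphi(r)=\iint\phi'(r+r')\chi(r',s')dr'ds'$. By \eqref{layer}, $\varphi\asymp\jb{r}^{-2}$ and $|\varphi^{(j)}|\le C_j\jb{r}^{-2}$. The force of row $i$, truncated at distance $D$, is
$$F^D_i(\theta)=\vartheta\sum_{\lfloor s_k\rfloor=i}\omega_k\,\varphi(r_k+\theta)\,\zeta_0\Big(\frac{r_k+\theta}D\Big).$$
We write $F=F^D$ for $D=\delta^{-1/2}$. For a family $f=(f_i)$ of functions, $\nu_f[y]$ denotes the measure with mass $\ell^{-1/2}f_i(y(i/\ell))$ at each point $i/\ell$.

\begin{lem}\label{rows}
We have $\|\G[y]-\nu_F[y]\|_{(1)}\le C\ell^{-1/5}(1+[y]_{3/4})$.
\end{lem}

\begin{proof}
Work in the original variables, and let $I$ be an interval of length at most $\ell$. By \eqref{PJ},
$$\Big|\int_I\mathcal P\sigma_y\,ds-\int_I\!\int\phi'(r)\sigma_y\,dr\,ds\Big|\le C\iint P\min(|s|,\ell)\le C\log\ell .$$
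Expand $\sigma$ in the second integral. In the terms from row $i$, replace $y(s)$ by $y(i)$, at a total cost $C\ell\cdot\ell^{-3/4}[y]_{3/4}$. The rows near the ends of $I$ contribute $O(1)$, and truncating $\varphi$ costs $C\ell\delta^{1/2}$. What remains is $\vartheta^{-1}\sum_{i\in I}F_i(y(i))$. Multiplying by $\vartheta\ell^{-1/2}$ gives the result.
\end{proof}

To take union bounds over positions, we use {\em frames}. Given $e\in E$ and $k\in\Z^2$, the frame at $k$ is obtained by moving the origin to the row $\lfloor s_k\rfloor$ and the height $\theta=-r_k$. In it we keep only the $F^D_i(\theta)$ with $|i|,|\theta|\le\delta^{-3/4}$ and $D\le\delta^{-1/2}$.

A frame involves a set of lattice points of diameter $C\delta^{-3/4}<\Lambda$, so {\em its variables $\omega_k$ are independent}. As a random object, it is determined by $e$, by $k$ modulo $\Lambda$, and by the partition of these $C\delta^{-3/2}$ points into rows. As the fractional part of $s_k$ varies, each point changes row at most once. Hence {\em there are at most $\Lambda^5\le e^{5n}$ distinct frames}.

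\begin{lem}[Chaining]\label{dudley}
Let $f_i$ be independent centered random $C^1$ functions on an interval $\Theta$, with $\|f_i(\theta)\|_{\psi_2}+\|f_i'(\theta)\|_{\psi_2}\le N$. Fix $b\ge1$ and a function $y_0$ on $I=[s,s+1]$. Let $Z$ be the supremum of $|\psi\,\nu_f[y]|_s$ over all $y:I\to\Theta$ and $\psi$ with $\|y-y_0\|_{C^{3/4}(I)}\le b$ and $\|\psi\|_{C^{3/4}(I)}\le1$. Then, for $v\ge0$,
$$\PP\big(Z>CN(b^{2/3}+v)\big)\le2e^{-v^2}.$$
\end{lem}

\begin{proof}
We may take $N=1$. Consider the process $\int_S\psi\,d\nu_f[y]$, indexed by $y$, $\psi$ and the intervals $S$ of rows in $I$. It is a sum of independent centered terms. So the $\psi_2$ norm of an increment is at most
$$C\Big(\min(1,\|y_1-y_2\|_\infty)+\|\psi_1-\psi_2\|_\infty+\big(\#(S_1\triangle S_2)/\ell\big)^{1/2}\Big).$$
For this distance the index set has diameter at most $C$. The logarithm of its covering number at scale $\ep$ is at most $C(b/\ep)^{4/3}$, by the classical bound for H\"older balls \cite{KT}. Dudley's inequality \cite[Theorem 8.1.6]{V} states that, with probability at least $1-2e^{-v^2}$, the oscillation of the process is at most $C$ times the sum of the entropy integral and $v$ times the diameter. The entropy integral is at most $C\int_0^C(b/\ep)^{2/3}d\ep\le Cb^{2/3}$, and the process vanishes for $\psi=0$.
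\end{proof}

\section{Building of moving dislocations}\label{s7}

\begin{lem}[Sublinear bound on the force]\label{sublinear}
With probability at least $1-e^{-2n}$, the following holds for all $e\in E$ and all continuous $y$ whose oscillation on intervals of length $2n$ is at most $\delta^{-1/2}$:
$$\|\nu_F[y]\|_{(n)}\le C\big(1+d_{(n)}(y)\big)^{2/3}.$$
\end{lem}

\begin{proof}
Any $n$ consecutive unit intervals are covered by $n+1$ consecutive unit intervals that start at a row. So it suffices to bound $\sum_{i=0}^n|\nu_F[y]|_i$ in every frame, when $|y(0)|\le C$.

Put $a_i=\lfloor y(i)\rfloor$ and $b_i=\lceil C(1+d_i(y))\rceil$. Let $\pi_i$ be the quadratic polynomial that takes the values $a_i,a_{i+1},a_{i+2}$ at $i,i+1,i+2$. If the constant in $b_i$ is large enough, then
$$\|y-\pi_i\|_{C^{3/4}([i,i+1])}\le b_i,\qquad |a_{i+3}-3a_{i+2}+3a_{i+1}-a_i|\le b_i .$$
Given $(b_i)$, there are thus at most $C\delta^{-3/2}\prod_i(2b_i+1)$ possible sequences $(a_i)$.

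Fix $(a_i)$ and $(b_i)$. Let $Z_i$ be the supremum in Lemma \ref{dudley} for $f=F$, $y_0=\pi_i$ and $b=b_i$. The $Z_i$ are independent, and $\E e^{Z_i}\le\exp(C_1b_i^{2/3})$. The probability that $\sum Z_i>(C_1+C_2)\sum b_i^{2/3}$ for some frame and some pair of sequences is therefore at most
$$Ce^{5n}\delta^{-3/2}\Big(\sum_{b\ge1}(2b+1)e^{-C_2b^{2/3}}\Big)^{n+1}.$$
This is less than $e^{-2n}$ if $C_2$ is large. We conclude by Jensen's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{moving}}

We work on the event of Lemma \ref{sublinear}, and solve
\begin{equation}\label{spring}
Y=\RR_m\G[y],\qquad y=\theta+\kappa\ell s+(L/\tau_0)t+Y .
\end{equation}
By \eqref{Gb} and Lemma \ref{resolvent} (a) and (d), the map $Y\mapsto\RR_m\G[y]$ takes values in a set of equi-Lipschitz functions on $\R^2$ that are bounded by $Cn^2\sqrt\ell$. It is continuous for locally uniform convergence. The Schauder-Tychonoff theorem gives a solution.

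Since $n^2\sqrt\ell+|\kappa|\ell n\ll\delta^{-1/2}$, Lemma \ref{sublinear} applies to $y(t,\cdot)$ at every time. Let $B=\|\G[y]\|_{(n)}<\infty$. By Lemma \ref{resolvent} (a),
$$d_{(n)}(y)\le CB,\qquad \|Y\|_{C^{3/4}}\le Cn^2B .$$
Lemmas \ref{rows} and \ref{sublinear} then give
$$B\le C(1+B)^{2/3}+C\ell^{-1/5}(1+n^2B).$$
As $n^2\ell^{-1/5}\to0$, we deduce $B\le C$. Hence $\|Y\|_{C^{3/4}}\le Cn^2$, and $y$ is admissible by Lemma \ref{admlem}. Finally, \eqref{spring} says that $\mathcal E_L[y]=\tau_0\,mY$, which is $O(\tau)$. \qed

\section{Building of pinned dislocations}\label{s8}

Let $K$ be a large integer, to be fixed independently of $\delta$, and set
$$T=K^{60},\qquad D=KT/2,\qquad \nu^D=\nu_{F^D}.$$
In this section $c,C$ do not depend on $K$, and $o(1)$ refers to $\delta\to0$ with $K$ fixed.

\subsection{Local barriers}

Given $c_1>0$, a {\em trajectory} is a continuous solution of $Y''=-\nu^D[Y]-c_1$. It is piecewise quadratic, and its slope jumps by $-\ell^{-1/2}F_i^D(Y(i/\ell))$ at $i/\ell$. A {\em kick} is an additional negative jump of the slope.

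\begin{lem}[Rising trajectories]\label{leg}
There is $c_1>0$ such that the following holds for $K$ large and $\delta$ small. From a point $(s_0,\theta_0)$ with $\ell s_0\in\Z$, one can construct a trajectory with kicks on $[s_0,s_0+T]$, with initial slope $-1$, that satisfies
$$|Y'|\le2K,\qquad Y(s_0+T)\ge\theta_0+\tfrac34KT$$
on an event of probability at least $1-e^{-cK}$. This event depends only on the $\omega_k$ with $|s_k/\ell-s_0|\le2T$ and $|r_k+\theta_0|\le7D$.
\end{lem}

\begin{proof}
Since $|F_i^D|\le C$, all the curves below stay within distance $CT^2\sqrt\ell\ll\delta^{-3/4}$ of $\theta_0$. So the variables they involve are independent. Moreover there is $C_0$ such that
\begin{equation}\label{nondeg}
\E\big(F_i^D(\theta)-F_i^D(\theta')\big)^2\ge c\quad\text{if }C_0\le|\theta-\theta'|\le\delta^{-3/4}.
\end{equation}
Indeed, row $i$ contains a point $k$ with $|r_k+\theta|\le C$. Its coefficient is at least $c$ in $F_i^D(\theta)$, and at most $CC_0^{-2}$ in $F_i^D(\theta')$.

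\step{Step 1: The gain from one choice.}
Start at $s=0$ from any position and any slope $q$. Let $Y_1$ be the trajectory without kick, and $Y_2$ the one with an initial kick $-a$. Put $X=Y_1-Y_2$. Then $X'$ is a martingale starting from $a$, with increments $O(\ell^{-1/2})$ at the rows. By \eqref{nondeg}, their conditional variance is at least $c/\ell$ when $|X|\ge C_0$.

Fix $a\ge2C_0+2$ so large that, by Doob's inequality, the event $\Omega_1=\{|X'-a|\le a/2\text{ on }[0,1]\}$ has probability at least $1/2$. On it, $X(1)\ge C_0+1$.

Let $T_0$ be a large integer. Let $s^*$ be the first point after $1$ at which $X'\notin(-1/T_0,2a)$, or $T_0$ if that comes earlier. On $\Omega_1$ we have $X\ge C_0$ on $[1,s^*]$. Optional stopping gives $c\,\E[s^*-1\mid\Omega_1]\le(2a+2)^2$. We fix $T_0$ so that $\PP(s^*=T_0\mid\Omega_1)\le1/10$. Since $X'+1\ge0$ up to $s^*$,
$$\PP\big(X'(s^*)\ge2a\mid\Omega_1\big)\le\frac{3a/2+1}{2a+1}\le\frac45 .$$
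So $X'(s^*)\le-1/T_0$ with probability at least $1/20$. The negative part $(X')_-$ is a submartingale, hence
$$\E\,X'(T_0)_-\ge\gamma_1:=1/(20T_0).$$

None of these constants depends on $c_1$ or $K$. Take $c_1=\gamma_1/(2T_0)$. As $\max(Y_1',Y_2')=Y_1'+(X')_-$, we obtain
\begin{equation}\label{gain}
\E\max\big(Y_1'(T_0),Y_2'(T_0)\big)\ge q-c_1T_0+\gamma_1=q+\gamma_1/2 .
\end{equation}
Also, by the maximal form of Azuma's inequality, $\sup_{[0,T_0]}|Y_j'-q|$ has $\psi_2$ norm at most $C$, for $j=1,2$.

\step{Step 2: Iteration.}
On each successive interval of length $T_0$, keep the candidate with the larger final slope. If that slope exceeds $K$, kick it down to $K$. Let $q_j$ be the slope after $j$ steps, and $S_j$ the sum of the first $j$ increments of the slope before these final kicks. Then
$$q_j=\min\Big(S_j-1,\ \min_{1\le i\le j}(K+S_j-S_i)\Big).$$
By \eqref{gain}, $\exp(-c(S_j-\gamma_1j/4))$ is a supermartingale for small $c$. So, outside an event of probability $CT^2e^{-cK}$, we have
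$$S_j-S_i\ge\gamma_1(j-i)/4-K/10\quad\text{for }0\le i<j\le\lceil T/T_0\rceil,$$
and in each step both candidate slopes stay within $K/10$ of the starting slope.

On this event, $q_j\ge\min(\gamma_1j/4-1,K)-K/10$. Hence $|Y'|\le2K$ throughout, and $Y'\ge4K/5$ for $s\ge s_0+CK$. This gives $Y(s_0+T)-\theta_0\ge\frac45KT-CK^2\ge\frac34KT$.

Until one of the conditions fails, both candidates stay within distance $5D$ of $\theta_0$. Since $F^D$ has range $2D$, the event depends only on the stated variables.
\end{proof}

The same construction can be run towards the left. We also attach to $(s_0,\theta_0)$ the variable
$$Z=\sup|\psi\,\nu_f[y]|_s .$$
The supremum is over $|s-s_0|\le T+2$, over the three families $f\in\{F^D,\ F',\ D(F-F^D)\}$, and over functions on $[s,s+1]$ with
$$|y-\theta_0|\le8D,\qquad [y]_{3/4}\le3K,\qquad \|\psi\|_{C^{3/4}}\le1 .$$
We call $(s_0,\theta_0)$ {\em good} if both constructions succeed and $Z\le K^2$, and {\em bad} otherwise.

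\subsection{Percolation}

The force has a long range in $\theta$, so these events are not independent.

\begin{lem}\label{joint}
In a frame, let $S$ be a set of points $(iT,jD)$ with $|i|,|j|\le n$. The probability that all of them are bad is at most $\ep_K^{\#S}$, where $\ep_K\to0$ as $K\to\infty$.
\end{lem}

\begin{proof}
At least half of the points are bad for the same reason: a construction fails, or $Z>K^2$. Among these we find a set $S'$, with $\#S'\ge\#S/150$, on which $i$ is constant modulo $5$ and $j$ is constant modulo $15$. There are at most $2^{\#S}$ choices of $S'$. The constructions at the points of $S'$ succeed independently, so the first reason has probability at most $(2e^{-cK})^{\#S'}$.

For the second reason, write $f=\sum_lf^l$, where $f^l$ contains the $\omega_k$ with $-r_k\in[lD,(l+1)D)$. For each of the three families and $|\theta-jD|\le8D$, the decay of $\varphi$ gives
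$$\|f_{i'}^l(\theta)\|_{\psi_2}+\|\p_\theta f_{i'}^l(\theta)\|_{\psi_2}\le C\jb{l-j}^{-2}$$
in every row $i'$. For the third family we use that $D(F-F^D)$ involves only points with $|r_k+\theta|\ge D$.

Let $Z^l_{ij}$ be defined as $Z$ at $(iT,jD)$, with $f^l$ in place of $f$. Apply Lemma \ref{dudley} with $b=CK$, on $CT$ unit intervals and with $CD$ constant functions $y_0$. As $\log(TD)\le CK$, we get $\|Z_{ij}^l\|_{\psi_2}\le CK\jb{l-j}^{-2}$.

The variables $U_{il}=K^{-1}\sum_{j:(iT,jD)\in S'}Z_{ij}^l$ are independent. Their $\psi_2$ norms are at most $C$, and the sum of these norms is at most $C\#S'$. Hence
$$\E\exp\Big(\sum U_{il}\Big)\le\prod\exp(C\|U_{il}\|_{\psi_2})\le e^{C\#S'}.$$
If $Z>K^2$ at every point of $S'$, then $\sum U_{il}>K\#S'$. This has probability at most $e^{(C-K)\#S'}$.
\end{proof}

Consider self-avoiding paths in $\Z^2$ that start at the origin and have $n$ steps, each equal to $(0,1)$ or $(\pm1,-1)$. We identify $(i,j)$ with $(iT,jD)$. The probability that, in some frame, some such path contains at least $n/2$ bad points is at most
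$$e^{5n}\,3^n\,2^{n+1}\ep_K^{n/2}\le e^{-2n},$$
if $K$ is large. From now on we work outside this event.

\subsection{Proof of Proposition \ref{pinned}}

Fix $e$, $\theta$ and $\kappa$.

\step{Step 1: A chain of good points.}
For $i\in\Z$ and $j\ge0$, call $(i,j)$ {\em open} if there is a good point $(iT,\theta')$ with $|\theta'-(\theta+\kappa\ell iT+jD)|\le K$. Consider the paths that start at level $j=0$, stay in $\{j\ge0\}$, use the three steps above, and go up only from sites that are not open.

No such path reaches level $n$. Otherwise a self-avoiding one does, and at least half of its first $n$ steps go up. Choose a frame whose origin lies in the row of the starting site and within distance $C$ of its height. Since $|\kappa|\ell nT=o(1)$, the sites along these $n$ steps that are not open correspond to bad points of the frame. This case has been excluded.

Let $j_i<n$ be the highest level reached in column $i$. Then $(i,j_i)$ is open, and the diagonal steps give $|j_{i+1}-j_i|\le1$. We obtain good points $(iT,\theta_i)$ with
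$$|\theta_{i+1}-\theta_i|\le D+2K+1<\tfrac34KT .$$

\step{Step 2: A supersolution of the local equation.}
On $[iT,(i+1)T]$, let $Y_0$ be the minimum of the right trajectory from $(iT,\theta_i)$ and the left trajectory from $((i+1)T,\theta_{i+1})$. By Lemma \ref{leg}, near $iT$ it coincides with the two trajectories issued from $(iT,\theta_i)$. Its slope jumps there by $-2$, which dominates the mass $O(\ell^{-1/2})$ of the row at $iT$.

The two trajectories on $[iT,(i+1)T]$ differ by a piecewise affine function. Where they meet, the slope of their minimum jumps by no more than the slope of either one. Therefore, as measures,
\begin{equation}\label{hdef}
h:=-Y_0''-\nu^D[Y_0]\ge c_1 .
\end{equation}
Moreover $|Y_0'|\le2K$ and $|Y_0-\theta-\kappa\ell s|\le CDn$.

For $\|\eta\|_{C^{3/4}}\le1$, write
$$\nu_F[Y_0+\eta]-\nu^D[Y_0]=\int_0^1\eta\,\nu_{F'}[Y_0+v\eta]\,dv+\nu_{F-F^D}[Y_0].$$
The bounds $Z\le K^2$ at the good points give
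\begin{equation}\label{lip}
\|\nu_F[Y_0+\eta]-\nu^D[Y_0]\|_{(1)}\le K^2\big(\|\eta\|_{C^{3/4}}+1/D\big),\qquad \|\nu^D[Y_0]\|_{(1)}\le K^2 .
\end{equation}
In particular $\|h\|_{(1)}\le CK^2$.

\step{Step 3: Correction for the non-local equation.}
Denote by a bar the convolution with $\sqrt\ell\,\varrho(\sqrt\ell\,s)$. Then $\overline h\ge c_1$ and $\|\overline{Y_0}-Y_0\|_{C^{3/4}}=o(1)$. Let $M=K^{60}$ and $r_0=c_1/(2M)$. On the ball $\{\|\eta\|_{C^{3/4}}\le r_0\}$, define
$$\mathcal T\eta=\RR_M\Big((A-\p_s^2)\overline{Y_0}+\G[\overline{Y_0}+\eta]-\overline{\nu^D[Y_0]}\Big).$$

By Lemma \ref{resolvent} (c), applied to $\overline{Y_0}-\kappa\ell s$, the first term contributes $o(1)$ in $C^{3/4}$. By (b), $\RR_M\nu^D[Y_0]$ is bounded in $C^{7/8}$, so removing the bar in the last term also costs $o(1)$. Lemma \ref{rows}, \eqref{lip} and (b) then give
$$\|\mathcal T\eta\|_{C^{3/4}}\le CM^{-1/20}K^2(r_0+1/D)+o(1)=CK^{-1}(r_0+2K^{-61})+o(1).$$
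We now fix $K$ so large that the right-hand side is at most $r_0$ for small $\delta$. For locally uniform convergence, the ball is compact and $\mathcal T$ is continuous. So $\mathcal T$ has a fixed point $\eta$.

Set $y=\overline{Y_0}+\eta$. By \eqref{hdef}, the fixed point equation reads
$$Ay+\G[y]=M\eta-\overline h\le-c_1/2 .$$
Thus $\mathcal E_L[y]\le0$ for $L\le c_1\tau_0/2$. Finally, $Y=y-\theta-\kappa\ell s$ satisfies $\|Y\|_{C^{3/4}}\le n^2$ and
$$Y=\RR_M\big(M(\overline{Y_0}-\theta-\kappa\ell s)+\G[y]+\overline h\big).$$
As $K$ is now fixed and $n\le\sqrt\ell$, the source satisfies \eqref{Gb}. So $y$ is admissible by Lemma \ref{admlem}. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{green}}

\step{Step 1: Construction of $G$.}
Choose $\mu_1=c\jb{z}^{-3}\le\mu_0$. Take $\ep_0$ so small that the kernel of $\Pi$ is at most $\frac12\mu_1(x-x')$. Let $\I_0$ be the L\'evy operator with density $\mu_0-\mu_1$. For a large constant $\lambda_0$,
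$$-\LL_0=(\lambda_0-\I_0)-B,\qquad Bw=\big(\lambda_0-\|\mu_1\|_{L^1}-W''(\phi)\big)w+\mu_1*w-\Pi w .$$
The operator $B$ is symmetric, and $Bw\ge\frac12\mu_1*w$ for $w\ge0$. The resolvent $S=(\lambda_0-\I_0)^{-1}$ is the convolution with an even positive measure of mass $1/\lambda_0$.

For $\ep_1$ small, the choice of $\beta$ shows that $\psi=\phi'+\ep_1$ satisfies
$$-\LL_0\psi=\ep_0\beta+\ep_1W''(\phi)+\ep_1\Pi1\ge c .$$
Hence $SB\psi\le\psi-c/\lambda_0\le(1-c')\psi$ for some $c'>0$. So $G=\sum_{j\ge0}(SB)^jS$ converges geometrically on $L^\infty$. It is positive and symmetric, and it inverts $-\LL_0$. It is bounded on $C_b^j$, because $B$ commutes with translations in $s$ and its iterated commutators with $\p_r$ are bounded on $L^\infty$.

\step{Step 2: Bounds on $P$.}
We have $P\ge\ep_0S[\beta\varrho]$, and then $P\ge SBP\ge\frac12S(\mu_1*P)\ge c\jb{x}^{-3}$.

For the upper bounds, let $w_R=\jb{x/R}^{-3}$ with $R\ge2$. By scaling, $|\I[w_R]|\le Cw_R/R$. Splitting at $|z|=R$, we find
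$$\int\min(1,|z|)\,|w_R(x+z)-w_R(x)|\,\mu_0\,dz\le C\,\frac{\log R}R\,w_R(x).$$
Also $\Pi(\psi w_R)=w_R\Pi\psi+O(w_R/R)$. So, for a fixed large $R$, we have $-\LL_0(\psi w_R)\ge cw_R$, and therefore $Gw_R\le Cw_R$. Since $\p_s^jP=\ep_0G[\beta\varrho^{(j)}]$, the upper bounds follow. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{resolvent}}

\step{Step 1: The symbol.}
The symbol of $-A$ is $\lambda(\xi)=\xi^2q(\xi)$, where
$$q(\xi)=\frac{\ep_0(1-\widehat J(k))(1+k^2)}{\gamma(\ell)k^2},\qquad k=\xi/\ell .$$
For $|k|\le1$, we split the integrals defining $\widehat J$ and $\widehat J'$ at $|s|=1/|k|$. By \eqref{PJ},
$$\ep_0(1-\widehat J(k))=k^2\gamma(1/|k|)+O(k^2),\qquad -\ep_0k\widehat J'(k)=2k^2\gamma(1/|k|)+O(k^2).$$
For $|k|\ge1$ we have $1-\widehat J\asymp1$ and $|k\widehat J'|\le C$. It follows that $q\asymp\log(2+\ell/|\xi|)/\Gamma$ and
\begin{equation}\label{qb}
q\ge\frac c{\min(\Gamma,\log(2+|\xi|))},\qquad |q-1|\le C\,\frac{1+|\log|\xi||}\Gamma,\qquad |\xi q'|\le\frac C\Gamma\le Cq .
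\end{equation}

\step{Step 2: Dyadic decomposition.}
If a multiplier $h$ is supported in $\{|\xi|\le2R\}$ and $|h|+R|h'|\le N$, then its kernel has $L^1$ norm at most $CN$. This follows from the Cauchy-Schwarz inequality and Plancherel's theorem.

Let $R_0=\min(1,\sqrt M)$. Write $Y=\RR_Mf=\sum_RY_R$, over $R=2^iR_0$ with $i\ge0$. The cut-offs are $\zeta_0(\xi/R_0)$ for $R=R_0$, and $\zeta_0(\xi/R)-\zeta_0(2\xi/R)$ otherwise. Let $f_R$ be obtained from $f$ by the multiplier $\zeta_0(\xi/2R)$.

Apply the criterion above to $\xi^je^{-t(M+\lambda)}$ times the cut-off, and integrate in $t$. For $R>R_0$ we use that $\lambda\asymp\lambda(R)$ and $|\xi\lambda'|\le C\lambda$ on the support. For $R=R_0$ we use that $|\lambda'|\le CR_0$ there. We find that $\p_s^jY_R$ is a space-time convolution of $f_R$ with a kernel of $L^1$ norm at most
\begin{equation}\label{block}
CR^j/(M+\lambda(R)).
\end{equation}
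In the same way, $(M-A)Y_R$ is a convolution of $f_R$ with a kernel of $L^1$ norm at most $C$. Summing \eqref{block} with $j=0$ shows that $\RR_M$ has an integrable kernel.

Integration by parts on unit intervals gives
\begin{equation}\label{fR}
\sup_{[s,s+3]}|f_R|\le CR\sum_{i\in\Z}\big(1+\min(R,1)|i|\big)^{-2}|f|_{s+i}.
\end{equation}
All the norms that we use are invariant under translations, so \eqref{block} applies to each of them.

\step{Step 3: Proof of (a) and (b).}
Let $M=m$, so that $R\ge1/n$. By \eqref{fR}, $\|f_R\|_\infty\le CnR\|f\|_{(n)}$. Hence, by \eqref{qb},
$$m\|Y\|_{C^{3/4}}\le C\sum_R\frac{m\,nR\,(1+R^{3/4})}{m+\lambda(R)}\,\|f\|_{(n)}\le C\|f\|_{(n)} .$$
The average of \eqref{fR} over $n$ consecutive translates is at most $C\max(1,R)\|f\|_{(n)}$. For $R\le1$, we bound $d_s(Y_R)$ by $C\sup_{[s,s+3]}|Y_R'''|$. For $R>1$, we bound it by the $C^{3/4}$ norm of $Y_R$ on that interval. This gives
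$$d_{(n)}(Y)\le C\Big(\sum_{R\le1}\frac{R^3}{\lambda(R)}+\sum_{R>1}\frac{R^{7/4}}{\lambda(R)}\Big)\|f\|_{(n)}\le C\|f\|_{(n)} .$$

If $M\ge1$, then $R\ge1$ and $\|f_R\|_\infty\le CR\|f\|_{(1)}$. Now (b) follows from $\sum_RR^{15/8}/(M+\lambda(R))\le CM^{-1/20}$.

\step{Step 4: Proof of (c) and (d).}
The function in (c) is obtained from $Y'$ by the multiplier $i\xi(q-1)/(M+\lambda)$. Decompose it over all $R\in2^\Z$. By \eqref{qb}, the $C^{3/4}$ norm of this function is at most
$$\frac C\Gamma\sum_R\frac{R\,(1+|\log R|)(1+R^{3/4})}{1+\lambda(R)}\,\|Y'\|_\infty\le\frac C\Gamma\|Y'\|_\infty .$$

In (d), the cut-off parts of $f$ are bounded by $CB\min(1,\ell/R)^5$, and we may use them in place of $f_R$ after enlarging the cut-offs in Step 2. Moreover $R^2/(M+\lambda(R))\le C\Gamma$, and at most $C\Gamma$ values of $R$ are below $\ell$. Summing \eqref{block} gives the bound on $Y_{ss}$. The bound on $Y_t=f-(M-A)Y$ follows in the same way. \qed

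\end{document}
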